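\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\av}[1]{\langle #1\rangle_N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Zero-range processes in degenerate environment]{Scaling limits for zero-range processes without ellipticity or attractiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove the hydrodynamic limit and the equilibrium fluctuations of the symmetric zero-range process on finite weighted graphs on which a single particle homogenizes. This covers ergodic conductances with finite mean, a unique infinite cluster and a non-degenerate effective matrix. It also covers all supercritical i.i.d.\ conductances. The interaction rate may be any function with a limit in $(0,\infty]$. In particular we treat arbitrary superlinear rates, and condensing processes started from supercritical profiles. We also show that homogenization is necessary, and that the hydrodynamic limit can fail if nothing is assumed on the interaction rate.
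\end{abstract}
\maketitle

\section{Introduction}

Place particles on a large finite graph whose bonds carry symmetric rates $p_N(x,y)$, the \emph{environment}. A site $x$ holding $k$ particles sends one of them to $y$ at rate $g(k)p_N(x,y)$. We study, for a fixed environment, the law of large numbers for the density of particles (the hydrodynamic limit) and the central limit theorem in equilibrium.

Gon\c calves and Jara \cite{GJ} obtained both limits for uniformly elliptic environments and $g(k)$ comparable to $k$. Their hydrodynamic limit also requires $g$ to be non-decreasing and the initial law to be dominated by an equilibrium. Faggionato \cite{F1} treated bounded i.i.d.\ conductances on the whole infinite percolation cluster, for non-decreasing Lipschitz $g$ and dominated initial laws. Independence enters there through a moving particle lemma. Fluctuations on the cluster are studied in \cite{GJ2}. Much more general environments have been handled for the exclusion process \cite{J,F2}, where the equation for the density is linear.

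Two kinds of interaction cause trouble even without disorder. If $g$ is superlinear, the entropy does not control the jump rates; see \cite{GH} for a rescaled model with $g(k)$ a power of $k$. If $g$ is condensing, as in Evans' model $g(k)=1+b/k$ with $b>2$ \cite{E}, there is no product equilibrium above a critical density. The hydrodynamic limit is then known for smooth subcritical profiles \cite{S}. For general profiles it is described as an open problem in \cite{LS}, where an equation for generalized Young measures is derived. We know of no later solution.

In this article we remove ellipticity, monotonicity, the upper bound on $g$ and domination from the theorem of \cite{GJ}. We also prove the hydrodynamic limit, at all densities, for every condensing $g$ that has a limit. The same statement for all $g$ is false, as we show by an example. We work in finite volume, as in \cite{GJ}, and we do not settle the case of bounded $g$ without a limit.

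We use the entropy production bound of \cite{GPV} and the corrected empirical measure of \cite{JL,GJ}, but we average with the heat kernel of one particle instead of over blocks. This is possible because comparisons between one-particle Dirichlet forms pass to the zero-range process, a fact used by Hermon and Salez \cite{HS} for spectral gaps. De Finetti's theorem then replaces the block estimates. Large rates are controlled off a small set of traps, and the test functions are made harmonic on the traps. Condensation is handled by an $H^{-1}$ estimate in which the condensed mass has a favourable sign. Estimates of this type appear in \cite{CY} and \cite[Chapter 5]{KL}, and our use of a vanishing resolvent parameter comes from \cite{BC}. For ergodic environments, known compactness theorems such as that of \cite{FHS} assume integrability of resistances. We use instead the argument of Allard's constancy lemma \cite{A}.

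Section \ref{s2} contains the statements. Sections \ref{s3} and \ref{s4} treat the two scaling limits, Section \ref{s5} the Boltzmann--Gibbs principle, and Section \ref{s6} the random environment. The appendices collect the entropy estimates and the analysis of the limiting equation.

\section{Notations and results}\label{s2}

\subsection{The zero-range process}
Let $U$ be a compact metric space with a probability measure $du$ of full support. Let $V_N\subset U$ be finite sets with $n=\#V_N\to\infty$. Write
\[
\av f=\frac1n\sum_{x\in V_N}f(x),\qquad \av{f,f'}=\av{ff'},\qquad \|f\|_N^2=\av{f^2}.
\]
We write $f_N\rightharpoonup f$ if $\av{G,f_N}\to\int Gf\,du$ for all $G\in C(U)$, and we assume that $1\rightharpoonup1$. A family of non-negative, possibly random, functions $f$ on the sets $V_N$ is \emph{uniformly integrable} if $E\av{(f-K)_+}\to0$ uniformly as $K\to\infty$.

Let $p_N(x,y)=p_N(y,x)\ge0$. Let $g(0)=0$ and $g(k)>0$ for $k\ge1$. The process $\eta_t$ on $\bb N_0^{V_N}$ has generator
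\[
\mc L_NF(\eta)=\sum_{x,y}p_N(x,y)g(\eta(x))\big[F(\eta-\delta_x+\delta_y)-F(\eta)\big].
\]
Put $g(k)!=g(1)\cdots g(k)$ and $Z(\varphi)=\sum_k\varphi^k/g(k)!$. We assume that the radius of convergence $\varphi_c$ of $Z$ is positive. If $g$ has a limit, this limit is $\varphi_c$.

The mean of the law $\varphi^k/(Z(\varphi)g(k)!)$ increases from $0$ to some $\rho_c\le\infty$ as $\varphi\uparrow\varphi_c$. Let $\phi$ be the inverse function, extended by
\[
\phi(\rho)=\varphi_c\quad\text{for }\rho\ge\rho_c .
\]
Let $\nu_\rho$ be the law with parameter $\varphi=\phi(\rho)$; its mean is $\rho\wedge\rho_c$. The product measure, also denoted by $\nu_\rho$, is reversible. We put $\tilde h(\rho)=E_{\nu_\rho}[h]$, and we recall that
\begin{equation}\label{ibp}
E_{\nu_\rho}[g(k)h(k-1)]=\phi(\rho)\tilde h(\rho).
\end{equation}
On $(0,\rho_c)$ we have $\phi'=\phi/\chi$, where $\chi$ is the variance of $\nu_\rho$. If $\varphi_c=\infty$, then $\rho_c=\infty$ and $\phi$ is smooth. If $g$ is bounded, then $\phi$ is Lipschitz, because $\phi^2=\operatorname{Cov}(g,k)^2\le\|g\|_\infty\phi\chi$.

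\subsection{The environment}
One particle has generator and Dirichlet form
\[
L_Nf(x)=\sum_yp_N(x,y)[f(y)-f(x)],\qquad \mc E_N(f)=\av{f,-L_Nf}.
\]
Let $P^N_t=e^{tL_N}$ and $R_N=(1-L_N)^{-1}$. Throughout, $Q$ stands for the symmetric stochastic matrix $P^N_\eps$. By the spectral theorem,
\begin{equation}\label{comp}
\frac1n\sum_{x,y}Q(x,y)[f(x)-f(y)]^2\le2\eps\,\mc E_N(f).
\end{equation}

The limit is described by a conservative Markov semigroup $P_t=e^{tL}$, strongly continuous on $C(U)$, with a symmetric continuous density $q_t(u,v)$ for each $t>0$. We put $R=(1-L)^{-1}$, and we denote by $\mc D=R\,C(U)$ the domain of $L$. Both $P_t$ and $R$ map $L^\infty(U)$ into $C(U)$.

\begin{definition}\label{hom}
The rates \emph{admit homogenization} if $\|R_Nf_N-Rf\|_N\to0$ whenever the $f_N$ are uniformly bounded and $f_N\rightharpoonup f$. They are \emph{compatible} if for all $G\in C(U)$ and $\delta>0$ there are functions $\hat G_N$ with $\limsup_N\max_{V_N}|\hat G_N-G|\le\delta$ and $\limsup_N\mc E_N(\hat G_N)<\infty$.
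\end{definition}

The elliptic rates of \cite{GJ} have both properties: the first by Rellich's theorem, the second with smooth $\hat G_N$. Compatibility will be used only for bounded $g$. It enters because homogenization ignores the position of $o(n)$ sites, and a condensate may live on so few sites.

We turn to random environments. Let $(\theta_x)_{x\in\bb Z^d}$ act ergodically on a probability space $(\mc X,P)$, preserving $P$. Give the bond $\{x,x+e_i\}$ a conductance $a_i(\theta_x\omega)\in[0,\infty)$. Suppose that the bonds of positive conductance form exactly one infinite cluster $\mc C$, and let $m=P(0\in\mc C)$. The effective matrix is defined by
\begin{equation}\label{A}
\xi\cdot\mc A\xi=\frac1m\inf_\psi E\Big[\one_{0\in\mc C}\sum_{i=1}^da_i\,(\xi_i+\psi\circ\theta_{e_i}-\psi)^2\Big],
\end{equation}
where $\psi:\mc X\to\bb R$ is measurable. Take $U=[0,1]^d$ and $V_N=U\cap N^{-1}\mc C$, and let $p_N$ be $N^2$ times the conductance. If $\mc A>0$, the operator $L=\nabla\cdot\mc A\nabla$ with no-flux boundary conditions has the properties required above. Indeed, up to a linear map it generates a reflected Brownian motion in a Lipschitz domain \cite{BH}.

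\begin{theorem}\label{tenv}
Assume one of the following.
\begin{itemize}
\item[(i)] $E[a_i]<\infty$ for all $i$, and $\mc A$ is positive definite.
\item[(ii)] $d\ge2$, the conductances are i.i.d., and $P(a_1>0)$ exceeds the threshold of bond percolation.
\end{itemize}
Then $\mc A$ is finite and positive definite. Almost surely, the rates are compatible and admit homogenization with $L=\nabla\cdot\mc A\nabla$.
\end{theorem}

\subsection{Hydrodynamic limit}
Fix $T>0$. Laws $\mu_N$ are \emph{associated} to $\rho_0\in L^1(U)$ if $\av{G,\eta}\to\int G\rho_0\,du$ in $\mu_N$-probability for all $G\in C(U)$.

\begin{definition}
A function $\rho\ge0$ is a \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\rho=L\phi(\rho)
\end{equation}
with datum $\rho_0$ if $\rho$ and $\phi(\rho)$ belong to $L^1([0,T]\times U)$ and, for all $G\in\mc D$ and almost all $t$,
\[
\int G\rho_t\,du=\int G\rho_0\,du+\int_0^t\!\!\int\phi(\rho_s)\,LG\,du\,ds .
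\]
\end{definition}

\begin{theorem}\label{t1}
Suppose that the rates admit homogenization, and let $\mu_N$ be associated to $\rho_0\in L^1(U)$. Assume one of the following.
\begin{itemize}
\item[(a)] $\varphi_c=\infty$ (for instance, $g(k)\to\infty$), and the relative entropy satisfies $H(\mu_N|\nu_{\bar\rho})\le Cn$ for some $\bar\rho>0$.
\item[(b)] $g$ has a finite positive limit, the rates are compatible, and $\eta$ is uniformly integrable under the laws $\mu_N$.
\end{itemize}
Then \eqref{pde} has a unique weak solution with datum $\rho_0$, and it has a weakly continuous version $\rho_t$. For all $t\le T$, $G\in C(U)$ and bounded $h:\bb N_0\to\bb R$, in $\bb P_{\mu_N}$-probability,
\begin{gather}
\av{G,\eta_t}\to\int G\rho_t\,du,\label{lln}\\
\int_0^T\Big|\av{G,h(\eta_s)}-\int G\,\tilde h(\rho_s)\,du\Big|\,ds\to0.\label{le}
\end{gather}
In case \textup{(a)}, if $\max p_N\le e^n$ for large $N$, then the supremum over $t\le T$ of the error in \eqref{lln} vanishes in probability.
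\end{theorem}

Case (a) contains the hydrodynamic theorems of \cite{GJ}. Case (b) contains Evans' model, with no restriction on $\sup\rho_0$. Uniform integrability cannot be omitted in (b): for unit conductances in $d\ge3$, a pile of $N^{5/2}$ particles emits only $O(N^2)$ of them, so a profile made of such piles does not move. The main hypotheses cannot be omitted either.

\begin{proposition}\label{sharp}
\textup{(i)} Let $g(k)=k$. If \eqref{lln} and \eqref{le} hold with $\rho_t=P_t\rho_0$, for all $T$ and all $\mu_N$ as in \textup{(a)}, then the rates admit homogenization.

\textup{(ii)} Take unit conductances in $d=1$. There are a rate $g$ with $\varphi_c=1$ and $\rho_c=\infty$, and uniformly integrable initial laws of entropy $O(n)$ associated to a smooth profile, for which \eqref{lln} fails.
\end{proposition}

\subsection{Equilibrium fluctuations}
Start the process from $\nu_\rho$, with $0<\rho<\rho_c$, and let $\mc Y^N_t(G)=\sqrt n\,\av{G,\eta_t-\rho}$.

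\begin{theorem}\label{t2}
Suppose that the rates admit homogenization and that $E_{\nu_\rho}[g^2]<\infty$. The finite-dimensional distributions of $\{\mc Y^N_t(G):t\ge0,\ G\in C(U)\}$ converge to those of the centred Gaussian field with covariance
\[
E[\mc Y_t(G)\mc Y_s(G')]=\chi(\rho)\int G\,P_{\phi'(\rho)|t-s|}G'\,du .
\]
\end{theorem}

\section{Proof of Theorem \ref{t1}}\label{s3}

Fix $\nu=\nu_{\bar\rho}$ with $0<\bar\rho<\rho_c$. By Appendix \ref{aA} we may assume that $\eta_0=\eta^N$ is deterministic and uniformly integrable, with
\begin{equation}\label{det}
\eta^N\rightharpoonup\rho_0,\qquad \av{\eta^N}\le C,\qquad \nu(\eta^N)\ge e^{-Cn}.
\end{equation}
For a configuration $\xi$, define $\gamma_{t,\xi}(x)=g(\xi(x)+1)\,\bb P(\eta_t=\xi+\delta_x)$. Thus
\begin{equation}\label{palm}
\bb E[g(\eta_t(x))F(\eta_t-\delta_x)]=\sum_\xi\gamma_{t,\xi}(x)F(\xi).
\end{equation}
It is also shown in Appendix \ref{aA} that
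\begin{equation}\label{ep}
\int_0^T\sum_\xi\mc E_N\big(\sqrt{\gamma_{t,\xi}}\big)\,dt\le C,
\end{equation}
and that in case (a) the configurations $\eta_t$ are uniformly integrable, uniformly in $t$ and $N$. Uniqueness for \eqref{pde} is Lemma \ref{uniq}.

\subsection{Local equilibrium}
Let $(t,x)$ be uniform in $[0,T]\times V_N$ and independent of the process. Define a random probability measure on $\bb N_0$ by
\[
\vartheta=\sum_yQ(x,y)\,\delta_{\eta_t(y)} .
\]

\begin{lemma}\label{loc}
Let $N\to\infty$ and $\eps\to0$ along a sequence for which $n^{-1}\Tr Q\to0$. Let $b=b_N(t,x)$, where the $b_N$ are non-random real functions, and suppose that $b$ is tight. Then $(b,\eta_t(x),\vartheta)$ is tight. In any limit point $(b,k,\vartheta)$ we have $\vartheta=\nu_\alpha$ for a finite random $\alpha\le\rho_c$, and the law of $k$ given $(b,\alpha)$ is $\nu_\alpha$.
\end{lemma}

\begin{proof}
Put $y_0=x$, sample $y_1,y_2,\dots$ independently from $Q(x,\cdot)$, and let $k_i=\eta_t(y_i)$. Each $y_i$ is uniform, so $E[k_i]\le C$. Hence $(b,\vartheta,k_0,k_1,\dots)$ is tight.

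Fix $j$, a vector $\ell\in\bb N_0^{j+1}$ and a bounded continuous function $\psi$. The event $D$ that $y_0,\dots,y_j$ are distinct has probability tending to one, since $\Tr Q^2\le\Tr Q=o(n)$. By \eqref{palm}, for $0\le i\le j$,
\[
g(\ell_i+1)\,E\big[\psi(b);D,\ (k_0,\dots,k_j)=\ell+e_i\big]
=E\Big[\psi(b)\one_D{\sum_\xi}'\gamma_{t,\xi}(y_i)\Big],
\]
where the sum is over those $\xi$ with $(\xi(y_0),\dots,\xi(y_j))=\ell$. For $\psi=1$ both sides are at most $g(\ell_i+1)$. Factor $\gamma_{t,\xi}(y_i)-\gamma_{t,\xi}(y_0)$ as a difference of squares. The Schwarz inequality, \eqref{comp} and \eqref{ep} show that the right sides for $i$ and for $0$ differ by $O(\sqrt\eps)$.

In a limit point, therefore,
\begin{equation}\label{can}
P(k_0=\ell_0,\dots,k_j=\ell_j\,|\,b)\prod_ig(\ell_i)!\quad\text{depends on $\ell$ only through }\sum_i\ell_i .
\end{equation}
In particular $(k_i)_{i\ge0}$ is exchangeable given $b$. Its limiting empirical measure is $\vartheta$, because the bound $E(\vartheta(l)-j^{-1}\sum_{i=1}^j\one_{k_i=l})^2\le1/j$ passes to the limit. By de Finetti's theorem the $k_i$, $i\ge0$, are i.i.d.\ with law $\vartheta$ given $(b,\vartheta)$.

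Put $w(l)=g(l)!\,\vartheta(l)$. Expanding the square and using \eqref{can} with $j=3$, we get
\[
E\big[(w(l)w(l')-w(0)w(l+l'))^2\big]=0 .
\]
So $w(0)>0$ and $w$ is a geometric sequence. The mean $\alpha$ of $\vartheta$ is finite by Fatou's lemma. Hence $\alpha\le\rho_c$ and $\vartheta=\nu_\alpha$.
\end{proof}

\subsection{The case (a)}
Let $\pi^N_t=n^{-1}\sum_x\eta_t(x)\delta_x$, and write $P_\eps\pi(u)=\int q_\eps(u,v)\pi(dv)$.

\begin{lemma}[Replacement lemma]\label{repl}
For $G\in C(U)$ and bounded $h$,
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\bb E\int_0^T\Big|\av{G,h(\eta_t)}-\int G\,\tilde h(P_\eps\pi^N_t)\,du\Big|\,dt=0 .
\]
\end{lemma}

\begin{proof}
We claim that $\bb E\int_0^T\av{|Qh(\eta_t)-\tilde h(Q\eta_t)|}dt$ vanishes in this limit. If not, it stays away from zero along a sequence as in Lemma \ref{loc}, by Lemma \ref{ker}(ii). Now $Qh(\eta_t)(x)=\int h\,d\vartheta$, and $Q\eta_t(x)$ is the mean of $\vartheta$. By uniform integrability, this pair converges along a subsequence to $(\tilde h(\alpha),\alpha)$, which is a contradiction. Since $\av{G,Qh(\eta_t)}=\av{QG,h(\eta_t)}$, Lemma \ref{ker}(ii),(iii) completes the proof.
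\end{proof}

We next truncate the interaction. Let $g_K=g\one_{[0,K]}$.

\begin{lemma}\label{tail}
There is $C_1$ such that $\limsup_N\bb E\int_0^T\av{g_K(\eta_t)}dt\le C_1$ for all $K$. For each $\delta>0$ there are $K$ and sets $B=B_N\subset V_N$ with $\av{\one_B}\to1$ and
\[
\limsup_N\bb E\int_0^T\av{\one_B,(g-g_K)(\eta_t)}\,dt\le\delta .
\]
\end{lemma}

\begin{proof}
We begin with a pruning argument familiar from the theory of expanders. Fix $\eps$ and let $s=1/(8\|q_\eps\|_\infty)$. Write $|A|=\av{\one_A}$ and $Q(A,A')=\av{\one_A,Q\one_{A'}}$. Let $S$ be maximal under inclusion among the sets, possibly empty, with $|S|\le2s$ and $Q(S,S^c)\le|S|/2$. By Lemma \ref{ker}(i),
\[
|S|/2\le Q(S,S)\le\|q_\eps\|_\infty|S|^2+o(1)\le|S|/4+o(1).
\]
Thus $|S|\to0$. Put $B=S^c$. Once $|S|\le s$, maximality gives
\[
Q(A,B\setminus A)\ge|A|/2\qquad\text{for all }A\subset B\text{ with }|A|\le s .
\]
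Let $\gamma\ge0$ and $\tau_0=\av{\one_B,\gamma}/s$. The last inequality applies to $A=B\cap\{\gamma>\tau\}$ for every $\tau>\tau_0$. Integrating in $\tau$, and using the Schwarz inequality and \eqref{comp}, we find
\[
\av{\one_B,(\gamma-\tau_0)_+}\le\frac1n\sum_{x,y\in B}Q(x,y)|\gamma(x)-\gamma(y)|
\le\sqrt{2\eps}\,\big(\mc E_N(\sqrt\gamma)+\av{\one_B,\gamma}\big).
\]
Hence, for any set $A$,
\[
\av{\one_{A\cap B},\gamma}\le\big(|A|/s+\sqrt{2\eps}\big)\av{\one_B,\gamma}+\sqrt{2\eps}\,\mc E_N(\sqrt\gamma).
\]
Take $\gamma=\gamma_{t,\xi}$ and $A=\{x:\xi(x)\ge K\}$. Then $|A|\le C/K$ unless $\gamma\equiv0$. Define
\[
X_K=\bb E\int_0^T\av{\one_B,(g-g_K)(\eta_t)}dt,\qquad Y_K=\bb E\int_0^T\av{g_K(\eta_t)}dt .
\]
Sum over $\xi$ and integrate in $t$. By \eqref{palm} and \eqref{ep}, for $K\ge K(\eps)$ and large $N$,
\[
X_K\le3\sqrt\eps\,X_0+C\sqrt\eps\le3\sqrt\eps\,(X_K+Y_K)+C\sqrt\eps ,
\]
with $C$ independent of $\eps$.

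First take $\eps=1/36$ and $K=K(\eps)$. As $Y_K\le T\|g_K\|_\infty$, we get $X_0\le C_1$. For every fixed $K'$ we have $Y_{K'}\le X_0+o(1)$, which gives the first claim. Then, for any $\eps\le1/36$ and $K\ge K(\eps)$, we get $\limsup_NX_K\le(6C_1+2C)\sqrt\eps$.
\end{proof}

We have no bound on the rates outside $B$, so we choose test functions that are harmonic there. Let $G=Rf$ with $f\in C(U)$, and take $\delta$ and $B$ as in Lemma \ref{tail}. Kill the random walk started from $x$ at rate $\one_B$. Let $G_N(x)$ be the expected value of $f$ at the place of death, counted as zero if the walk never dies. Then $|G_N|\le\|f\|_\infty$ and
\[
L_NG_N=\one_B(G_N-f),\qquad(1-L_N)G_N=f+\one_{B^c}(G_N-f).
\]
By homogenization $\|G_N-G\|_N\to0$, and so $\|L_NG_N-LG\|_N\to0$. The martingale
\[
M_t=\av{G_N,\eta_t-\eta_0}-\int_0^t\av{L_NG_N,g(\eta_s)}\,ds
\]
has quadratic variation $n^{-1}\int_0^t\av{\Gamma_N,g(\eta_s)}ds$, where
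\begin{equation}\label{carre}
\Gamma_N=\sum_yp_N(\cdot,y)[G_N(y)-G_N(\cdot)]^2=L_N(G_N^2)-2G_NL_NG_N .
\end{equation}
Dynkin's formula for $\av{G_N^2,\eta_t}$ gives
\[
n\,\bb E[M_T^2]\le\bb E\av{G_N^2,\eta_T-\eta_0}+4\|f\|^2_\infty\,\bb E\int_0^T\av{\one_B,g(\eta_s)}\,ds .
\]
The right side is bounded in $N$, so $M$ vanishes. Uniform integrability gives $\sup_t\bb E\av{|G_N-G|,\eta_t}\to0$. Since $\delta$ is arbitrary, we conclude that for all $G\in\mc D$,
\begin{equation}\label{key}
\lim_{K\to\infty}\limsup_{N\to\infty}\sup_{t\le T}\bb E\Big|\pi^N_t(G)-\pi^N_0(G)-\int_0^t\av{LG,g_K(\eta_s)}\,ds\Big|=0 .
\end{equation}

Let $\mc M$ be the compact metrizable space of positive measures on $U$ with mass at most $C$. For fixed $K$ the integral in \eqref{key} is uniformly Lipschitz in $t$. Hence $\pi^N_\cdot(G)$ is tight in $L^1[0,T]$. As $\mc D$ is dense in $C(U)$, the sequence $\pi^N$ is tight in $L^1([0,T];\mc M)$. By uniform integrability, any limit point has the form $\rho_t\,du$.

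Apply Lemma \ref{repl} with $h=g_K$, and let $N\to\infty$, then $\eps\to0$, then $K\to\infty$. We have $P_\eps\rho_t\to\rho_t$ in $L^1$ and $\tilde g_K\uparrow\phi$. The first part of Lemma \ref{tail} gives $E\iint\phi(\rho)\le C_1$, and then \eqref{key} shows that $\rho$ is almost surely a weak solution. By uniqueness $\pi^N$ converges to it in probability, and Lemma \ref{repl} yields \eqref{le}.

Going back to \eqref{key}, we find that for \emph{every} $t$,
\[
\pi^N_t(G)\to\int G\rho_0\,du+\int_0^t\!\!\int\phi(\rho_s)LG\,du\,ds .
\]
The limiting measure is weakly continuous in $t$, and it is absolutely continuous by uniform integrability. This proves \eqref{lln}.

Finally, suppose that $\max p_N\le e^n$. For $\sigma>0$ let $A_\sigma=\{\eta:\av{|G_N-G|,\eta}>\sigma\}$. Since $\nu$ has all exponential moments, $n^{-1}\log\nu(A_\sigma)\to-\infty$. Under $\bb P_\nu$, the expected number of jumps into $A_{2\sigma}$ before time $T$ is at most $T\phi(\bar\rho)n^2e^n\nu(A_\sigma)$ for large $N$. Since $\bb P\le e^{Cn}\bb P_\nu$, we get $\sup_{t\le T}\av{|G_N-G|,\eta_t}\to0$ in probability. With Doob's inequality for $M$, all the errors above are then uniform in $t$.

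\subsection{The case (b)}
Now $\eta_t$ need not stay uniformly integrable. We compare it with the solution of
\[
\partial_tr^N_t=L_N\phi(r^N_t),\qquad r^N_0=\eta^N .
\]
By Lemmas \ref{ode} and \ref{uniq}, $r^N_t$ is uniformly integrable and $r^N_t\rightharpoonup\rho_t$, where $\rho$ is the weak solution. Put $\zeta_t=\eta_t-r^N_t$.

Fix $0<\lambda\le1$. Let $R_{N,\lambda}=(\lambda-L_N)^{-1}$, and let $\kappa(x)=R_{N,\lambda}(x,x)\le1/\lambda$. Lemma \ref{ker}(ii) gives $\av\kappa\to0$. Since $\kappa^2\le R_{N,\lambda}\kappa$, Dynkin's formula and the uniform integrability of $\eta^N$ give
\[
\bb E\av{\kappa^2,\eta_t}\le\av{R_{N,\lambda}\kappa,\eta^N}+T\|g\|_\infty\av\kappa\to0 .
\]
By the Schwarz inequality, $\bb E\av{\kappa,\eta_t}\to0$.

For a symmetric matrix $F$, summing over ordered pairs of distinct particles shows that
\[
\mc L_N\sum_{x,y}F(x,y)\eta(x)\big(\eta(y)-\one_{x=y}\big)
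=2\sum_{x,y}(L_NF)(x,y)\,g(\eta(x))\big(\eta(y)-\one_{x=y}\big).
\]
Take $F=R_{N,\lambda}$, so that $L_NF=\lambda R_{N,\lambda}-1$. We obtain
\begin{multline*}
\frac d{dt}\bb E\big[\av{\zeta_t,R_{N,\lambda}\zeta_t}-\av{\kappa,\eta_t}\big]
=-2\,\bb E\av{\Psi(\eta_t,r^N_t)}\\
+2\lambda\,\bb E\av{g(\eta_t)-\phi(r^N_t),R_{N,\lambda}\zeta_t}-2\lambda\,\bb E\av{\kappa,g(\eta_t)},
\end{multline*}
where
\[
\Psi(k,r)=\big(g(k)-\phi(r)\big)(k-r)-g(k).
\]
Let $e_N(t)=\bb E\av{\zeta_t,R_{N,\lambda}\zeta_t}$ and $I_N(t)=\int_0^t\bb E\av{\Psi(\eta_s,r^N_s)}ds$. Since $|g-\phi|\le\|g\|_\infty$ and $\lambda\|R_{N,\lambda}\zeta\|_N^2\le\av{\zeta,R_{N,\lambda}\zeta}$, it follows that
\begin{equation}\label{gron}
e_N(t)+2I_N(t)\le\bb E\av{\kappa,\eta_t}+\lambda T\|g\|_\infty^2+\int_0^te_N(s)\,ds .
\end{equation}

The main point is that highly occupied sites cannot make $I_N$ negative in the limit. As $\phi\le\varphi_c$,
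\[
\Psi(k,r)\ge-(\varphi_c-g(k))_+\,k-\|g\|_\infty(r+1).
\]
The first term is $o(k)$, because $g(k)\to\varphi_c$, and $\av{\eta_s}\le C$. So the negative part of $\Psi(\eta_s,r^N_s)$ is uniformly integrable.

Apply Lemma \ref{loc} on the interval $[0,t]$, with $b_N=r^N$ and with $\eps=\eps_N\to0$ slowly. Along any convergent subsequence, Fatou's lemma and \eqref{ibp} give
\begin{equation}\label{fatou}
\liminf_NI_N(t)\ge t\,E[\Psi(k,b)]=t\,E\big[(\phi(\alpha)-\phi(b))(\alpha-b)\big]\ge0 .
\end{equation}
Since $I_N\ge-C$, inequality \eqref{gron} and Gronwall's lemma show that $e_N$ is bounded. Now take the upper limit in \eqref{gron}, use \eqref{fatou}, and apply Gronwall's lemma again. This gives $\limsup_Ne_N(t)\le C\lambda$ and $\limsup_NI_N(T)\le C\lambda$, with $C$ independent of $\lambda$. But $I_N$ does not depend on $\lambda$, and $R_N\le R_{N,\lambda}$ as quadratic forms. Letting $\lambda\to0$,
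\[
\bb E\av{\zeta_t,R_N\zeta_t}\to0,\qquad I_N(T)\to0 .
\]

With $\hat G_N$ as in Definition \ref{hom}, for large $N$,
\[
|\av{G,\zeta_t}|\le C\delta+\big(\|\hat G_N\|_N^2+\mc E_N(\hat G_N)\big)^{1/2}\av{\zeta_t,R_N\zeta_t}^{1/2}.
\]
This proves \eqref{lln}. Next, $I_N(T)\to0$ forces $\phi(\alpha)=\phi(b)$ in \eqref{fatou}, that is, $\vartheta=\nu_b$. Hence
\[
\bb E\int_0^T\av{|Qh(\eta_t)-\tilde h(r^N_t)|}\,dt\to0 ,
\]
and \eqref{le} follows from Lemmas \ref{ker}(ii) and \ref{ode}. \qed

\subsection{Proof of Proposition \ref{sharp}}
(i) It suffices to consider $f_N\rightharpoonup f$ with $0\le f_N\le1$. Start from independent Poisson variables with means $f_N(x)$. At time $t$ they are Poisson with means $P^N_tf_N(x)$. Taking expectations in \eqref{lln}, and in \eqref{le} with $h=\one_{\{0\}}$, we get
\[
P^N_tf_N\rightharpoonup P_tf,\qquad\int_0^T\av{e^{-P^N_tf_N}}dt\to\int_0^T\!\!\int e^{-P_tf}\,du\,dt .
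\]
Since $e^{-s}$ is uniformly convex on $[0,1]$, this implies $\int_0^T\|P^N_tf_N-P_tf\|_N^2dt\to0$ for every $T$. Integration against $e^{-t}dt$ gives the claim.

(ii) Let $N_j=4^{3^j}$ and $k_j=\sqrt{N_j}$ for $j\ge1$. Put
\[
g(k_j)=N_j^3\,4^{2N_j-k_j-1},\qquad g(k_j+1)=N_j^{-3},\qquad g(k)=\tfrac14\ \text{ for }k_j+1<k\le2N_j,
\]
and $g(k)=1$ for all other $k\ge1$. Then $g(k)!\ge1$, with equality infinitely often. So $\varphi_c=1$, $Z(1)=\infty$ and $\rho_c=\infty$. The mean at $\varphi=1/3$ is at most $\sum_kk3^{-k}<1$, so $\phi(1)>1/3$. Choose a smooth profile $0<\rho_0\le1$, constant near each endpoint, with $\phi(\rho_0(0))-\phi(\rho_0(1))>1/3$. The solution of \eqref{pde} is classical, and
\[
\frac d{dt}\int u\rho_t\,du=\phi(\rho_t(0))-\phi(\rho_t(1))>\tfrac13\quad\text{for small }t .
\]

Start from independent Bernoulli variables with means $\rho_0(x)$, except that $\eta(0)=k_j+1$ when $N=N_j$. These laws are uniformly integrable and associated to $\rho_0$. Their entropy is $O(N)$, since $g(k_j+1)!\le4^{2N_j}$.

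Let $N=N_j$. There are at most $2N$ particles, and $\eta(0)$ falls below $k_j+1$ before time $t$ with probability at most $t/N$. Until then, for $G(u)=u$,
\[
\mc L_N\av{G,\eta}=\tfrac N{N+1}\big[g(\eta(0))-g(\eta(1))\big]\le\tfrac14 .
\]
Hence $\limsup_j\bb E\av{G,\eta_t}\le\int u\rho_0\,du+t/4$, and \eqref{lln} fails for small $t$. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

Write $\phi$, $\phi'$ and $\chi$ for their values at $\rho$. The following result is proved in the next section.

\begin{theorem}[Boltzmann--Gibbs principle]\label{bg}
Under the hypotheses of Theorem \ref{t2}, let $W\in L^2(\bb N_0,\nu_\rho)$ be orthogonal to $1$ and to $k$, and let the functions $H_N$ be uniformly bounded. Then
\[
\lim_{N\to\infty}\sup_{t\le T}\bb E_{\nu_\rho}\Big[\Big(\int_0^t\sqrt n\,\av{H_N,W(\eta_s)}\,ds\Big)^2\Big]=0 .
\]
\end{theorem}

For $G\in\mc D$ let $G_N=R_N(1-L)G$. The functions $G_N$ and $L_NG_N$ are uniformly bounded, and they converge in $\|\cdot\|_N$ to $G$ and $LG$. For $F:V_N\to\bb R$ we have $\bb E[\mc Y^N_t(F)^2]=\chi\|F\|_N^2$, and
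\[
M_t(F)=\mc Y^N_t(F)-\mc Y^N_0(F)-\int_0^t\sqrt n\,\av{L_NF,g(\eta_s)}\,ds
\]
is a martingale of variance $2t\phi\,\mc E_N(F)$. Since $\av{L_NG_N}=0$, Theorem \ref{bg} with $W=g-\phi-\phi'\cdot(k-\rho)$ gives
\begin{equation}\label{ou}
\mc Y^N_t(G)=\mc Y^N_0(G)+\phi'\int_0^t\mc Y^N_s(LG)\,ds+M_t(G_N)+o(1)
\end{equation}
in $L^2$, uniformly in $t\le T$.

By \eqref{carre}, the quadratic variation of $M_t(G_N)$ equals
\[
\frac{\mc Y^N_t(G_N^2)-\mc Y^N_0(G_N^2)-M_t(G_N^2)}{\sqrt n}-2\int_0^t\av{G_NL_NG_N,g(\eta_s)}\,ds .
\]
The first term vanishes in $L^2$, because $\mc E_N(G_N^2)\le4\|G_N\|_\infty^2\mc E_N(G_N)\le C$. The second converges in $L^2$ to $-2t\phi\int GLG\,du$. The jumps of the martingale are $O(n^{-1/2})$.

The operators $P_t$ are compact, so $L^2(U)$ has an orthonormal basis $G^j\in\mc D$ with $LG^j=-\lambda_jG^j$. The variables $\mc Y^N_0(G^j)$ converge to independent centred Gaussians of variance $\chi$. By polarization and the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the martingales $M(G^j_N)$ converge jointly to independent Brownian motions of variances $2\phi\lambda_jt$, independent of the initial field.

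Solving the linear equation \eqref{ou}, we see that the finite-dimensional distributions of the $\mc Y^N(G^j)$ converge to those of independent Ornstein--Uhlenbeck processes with rates $\phi'\lambda_j$. These are stationary, because $\phi=\phi'\chi$. A general $G$ is approximated in $L^2(U)$ by finite combinations of the $G^j$. \qed

\section{Boltzmann--Gibbs principle}\label{s5}

The expectation in Theorem \ref{bg} is at most $CT^2E_{\nu_\rho}[W^2]$. By density we may therefore assume that $W$ has finite support. Define a finitely supported function $w$ by $\phi\,w(k)\nu_\rho(k)=\sum_{l>k}W(l)\nu_\rho(l)$. The two orthogonality relations give
\[
W(k)=g(k)w(k-1)-\phi\,w(k),\qquad E_{\nu_\rho}[w]=0 .
\]
Put
\[
\Phi=\frac1{\sqrt n}\sum_{x\ne y}Q(x,y)H_N(x)\big[W(\eta(x))-w(\eta(x))\big(g(\eta(y))-\phi\big)\big].
\]
The difference $\sqrt n\av{H_N,W(\eta)}-\Phi$ consists of the diagonal terms and of products of two independent centred variables. Its second moment is at most $Cn^{-1}\sum_{x,y}Q(x,y)^2=Cn^{-1}\Tr P^N_{2\eps}$. For fixed $\eps$ this vanishes by Lemma \ref{ker}(ii).

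By \eqref{ibp}, for any finitely supported $F$,
\[
E_{\nu_\rho}[\Phi F]=\frac\phi{\sqrt n}\sum_{x\ne y}Q(x,y)H_N(x)\,E_{\nu_\rho}\big[w(\eta(x))\big(F(\eta+\delta_x)-F(\eta+\delta_y)\big)\big].
\]
Also $E_{\nu_\rho}[-F\mc L_NF]=n\phi\,E_{\nu_\rho}[\mc E_N(x\mapsto F(\eta+\delta_x))]$. The Schwarz inequality and \eqref{comp} now give
\[
E_{\nu_\rho}[\Phi F]^2\le C\eps\,E_{\nu_\rho}[-F\mc L_NF].
\]
The process is reversible and its communicating classes are finite. By the spectral theorem, the last bound implies $\bb E_{\nu_\rho}[(\int_0^t\Phi(\eta_s)ds)^2]\le2C\eps t$. Let $N\to\infty$ and then $\eps\to0$. \qed

\section{Proof of Theorem \ref{tenv}}\label{s6}

Set the conductances outside $\mc C$ to zero. We regard a random variable $F$ as the field $F(\theta_x\omega)$, and a function $f$ on $\bb Z^d$ as the step function $f(\lfloor Nu\rfloor)$ on $\bb R^d$. Let $\nabla_i$ and $\nabla_i^-$ be the forward and backward lattice differences. By the ergodic theorem, if $F$ is integrable then almost surely $\int_UGF\,du\to E[F]\int_UG\,du$ for all continuous $G$. We use this for countably many $F$.

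\subsection{Stationary currents}
In case (i) the matrix $\mc A$ is finite: take $\psi=0$. In case (ii), call a bond \emph{heavy} if its conductance exceeds $K$. For large $K$, the size of the heavy cluster $D_0$ of the origin has exponential tails. Let $\psi_*\in\bb R^d$ be its barycentre. Then $e_i+\nabla_i\psi_*$ vanishes on heavy bonds and has all moments, so $\mc A$ is finite.

In case (ii) the bonds of conductance at least $\delta$ percolate for small $\delta$. For supercritical percolation with unit conductances, the matrix \eqref{A} is a positive multiple of the identity (see \cite[Section 2.3]{F1}). So $\mc A>0$ by monotonicity.

Consider the Hilbert space with squared norm $E\sum_ia_iX_i^2$. Let $X^\xi$ be the element of least norm in the closure of the set of fields $\xi+\nabla\psi$ of finite norm. It is linear in $\xi$, its squared norm is $m\,\xi\cdot\mc A\xi$, and it is orthogonal to all gradients of finite norm. Put $j_i=a_iX_i^\xi$. Test with bounded $\psi$ supported where the conductances at the origin are below a fixed level. This gives $\sum_i\nabla_i^-j_i=0$.

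The current $j$ is integrable. In case (i) this is the Schwarz inequality. In case (ii), $X^\xi$ is an almost sure limit of gradients, so it is the gradient of a potential on $\mc C$. Sum the divergence of $j$ over a superlevel set of this potential in $D_0$. It follows that the current through a heavy bond of $D_0$ is at most the sum of $|j|$ over the bonds leaving $D_0$. These bonds are not heavy, and $j_i\one_{a_i\le K}\in L^2$. The Schwarz inequality and the tail bound on $D_0$ give $j\in L^1$.

If $\xi'+\nabla\psi$ has finite norm, then $E[j\cdot(\xi'+\nabla\psi)]=m\,\xi'\cdot\mc A\xi$. Each $j_i\nabla_i\psi$ is then integrable, and truncating $\psi$ shows that $E[j\cdot\nabla\psi]=0$. Thus $E[j]=m\mc A\xi$. Choosing $\xi=(m\mc A)^{-1}e_k$, we obtain integrable currents $j^k$ with
\begin{equation}\label{cur}
\sum_i\nabla_i^-j^k_i=0,\qquad E[j^k_i]=\delta_{ik},\qquad E\sum_i\frac{j^k_ij^l_i}{a_i}=(m\mc A)^{-1}_{kl},
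\end{equation}
where $0/0=0$.

\subsection{Compactness}
Let $w_N$ be uniformly bounded functions on $V_N$, extended by zero, with $\mc E_N(w_N)\le C$. Pass to a subsequence along which $w_N$ converges weakly-$*$ in $L^\infty(U)$ to some $mw$. We claim that
\begin{equation}\label{cpt}
\|(w_N-w)\one_{\mc C}\|_{L^1(U)}\to0,\qquad\int GFw_N\,du\to E[F]\int Gw\,du .
\end{equation}
Here $G$ is continuous with support in the interior of $U$, and $F$ is any of the fields $j^k_i$ and $j^k_i(\cdot-e_i)$. Note that these fields vanish off $\mc C$.

Let $\beta$ be a smooth cutoff supported in the interior of $U$, and let $v=\beta(\cdot/N)w_N$. Let $M_\ell f(x)$ be the average of $f$ over $x+[0,\ell)^d$, and put $\bar v=m^{-1}M_\ell v$. The cluster is connected. So, with probability tending to one as $K'\to\infty$, all points of $\mc C\cap[0,\ell)^d$ are joined inside $[-K',K']^d$ by bonds of conductance at least $1/K'$. With the energy bound, this shows that the oscillation of $v$ on $\mc C\cap(x+[0,\ell)^d)$ tends to zero in measure as $N\to\infty$. The ergodic theorem for $F$ and for $\one_{\mc C}$ then gives
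\begin{equation}\label{osc}
\|M_\ell(Fv)-E[F]\bar v\|_{L^1}+\|(v-\bar v)\one_{\mc C}\|_{L^1}\to0
\end{equation}
as $N\to\infty$ and then $\ell\to\infty$. Let $\ell=\ell_N\to\infty$ so slowly that \eqref{osc} still holds and $\ell/N\to0$.

By \eqref{cur},
\[
f_k:=N\sum_i\nabla_i^-(j^k_iv)=N\sum_ij^k_i(\cdot-e_i)\nabla_i^-v ,
\]
and this is bounded in $L^1$ by the Schwarz inequality. On step functions $N\nabla_i^-=\partial_iT_i$, where $T_i$ averages over a segment of length $1/N$. Moreover $|T_i\bar v-\bar v|\le C/\ell$. Hence
\[
M_\ell f_k=\partial_k\bar v+\sum_i\partial_is_{ik},\qquad s_{ik}:=T_iM_\ell(j^k_iv)-\delta_{ik}\bar v\to0\ \text{ in }L^1(\bb R^d).
\]
Following \cite{A}, we solve for $\bar v$:
\[
\bar v=(1-\Delta)^{-1}\Big(\bar v-\sum_k\partial_kM_\ell f_k\Big)+\sum_{i,k}\partial_i\partial_k(1-\Delta)^{-1}s_{ik}.
\]
The kernels of $(1-\Delta)^{-1}$ and $\partial_k(1-\Delta)^{-1}$ are integrable, so the first term is precompact in $L^1_{\rm loc}$. The operators $\partial_i\partial_k(1-\Delta)^{-1}$ are of weak type $(1,1)$, by the Mikhlin--H\"ormander theorem. So the second term vanishes in measure. The functions $\bar v$ are bounded and converge weakly to $\beta w$, hence they converge in $L^1$. Together with \eqref{osc}, this proves \eqref{cpt}.

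\subsection{Convergence of the energies}
Let $\Phi$ be a smooth vector field supported in the interior of $U$, and let $J_i=\sum_k\Phi_k(\cdot/N)j^k_i$. Sum the inequality
\[
a_i(N\nabla_iw_N)^2\ge2J_i\,N\nabla_iw_N-J_i^2/a_i
\]
over the bonds of $V_N$, and sum by parts. By \eqref{cur}, \eqref{cpt} and $n\sim mN^d$,
\[
m\liminf_N\mc E_N(w_N)\ge-2\int w\,\nabla\cdot\Phi\,du-\int\Phi\cdot(m\mc A)^{-1}\Phi\,du .
\]
Optimizing in $\Phi$, we get $w\in H^1(U)$ and $\liminf_N\mc E_N(w_N)\ge\int\nabla w\cdot\mc A\nabla w\,du$.

Conversely, let $G\in C_c^\infty(\bb R^d)$. Let $\psi:\mc X\to\bb R^d$ be such that $Y_i=e_i+\nabla_i\psi$ satisfies $E\sum_ia_i|Y_i|^2<\infty$. Put
\[
\hat G_N(x/N)=G\big((x+\psi(\theta_x\omega))/N\big).
\]
We have $|N\nabla_i\hat G_N|\le C|Y_i|$. Where $|\psi|$ is below a fixed level at both ends of the bond, $N\nabla_i\hat G_N=\nabla G\cdot Y_i+o(1)$ uniformly. The ergodic theorem gives $\|\hat G_N-G\|_N\to0$ and
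\[
\mc E_N(\hat G_N)\to\frac1m\int_UE\sum_ia_i\,(\nabla G(u)\cdot Y_i)^2\,du .
\]
For a suitable sequence of $\psi$, this limit tends to $\int\nabla G\cdot\mc A\nabla G\,du$. Compatibility follows by taking $\psi=0$ in case (i). In case (ii) take $\psi=\psi_*$, whose maximum over the box is $o(N)$ by the Borel--Cantelli lemma.

Now let $f_N\rightharpoonup f$ be uniformly bounded. The function $w_N=R_Nf_N$ is uniformly bounded and has bounded energy. It minimizes $\mc E_N(w)+\|w\|_N^2-2\av{f_N,w}$. By \eqref{cpt} and the two bounds above, every limit point $w$ minimizes $\int(\nabla w\cdot\mc A\nabla w+w^2-2fw)\,du$ over $H^1(U)$. So $w=Rf$, and \eqref{cpt} gives $\|w_N-Rf\|_N\to0$. \qed

\appendix
\section{Some estimates for $\eta_t$}\label{aA}

\subsection{Uniform integrability}
Relative entropy with respect to $\nu$ decreases in time. In case (a), the entropy inequality gives, for every $s>0$,
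\[
\bb E\av{(\eta_t-K)_+}\le s^{-1}\big(C+\log E_\nu[e^{s(k-K)_+}]\big).
\]
Letting $K\to\infty$ and then $s\to\infty$ proves uniform integrability.

\subsection{Deterministic initial states}
In both cases $E_{\mu_N}[-\log\nu(\eta)]\le Cn$. In case (b) this holds because $g$ is bounded. In case (a) the left side is $H(\mu_N|\nu)$ plus the Shannon entropy of $\mu_N$. The latter is at most $n(\log2)E_{\mu_N}\av{\eta+1}$, by comparison with a product of geometric laws. Also, by uniform integrability, $E_{\mu_N}\av{\beta(\eta)}\le C$ for some superlinear function $\beta\ge0$.

Suppose that one of the convergences in Theorem \ref{t1} fails. Along a subsequence, an error of fixed size then has probability at least $2\delta$. So it has probability at least $\delta$ from a set of initial states of $\mu_N$-measure at least $\delta$. By Markov's inequality we can choose $\eta^N$ in this set satisfying \eqref{det} and $\sup_N\av{\beta(\eta^N)}<\infty$. It is therefore enough to treat such initial states.

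\subsection{Entropy production}
Let $H_t$ be the entropy of the law of $\eta_t$ with respect to $\nu$. By \eqref{det}, $H_0\le Cn$. The density of this law at $\xi+\delta_x$ is $\gamma_{t,\xi}(x)/(\phi(\bar\rho)\nu(\xi))$. The flow of probability from $\xi+\delta_x$ to $\xi+\delta_y$ is $p_N(x,y)\gamma_{t,\xi}(x)$. Hence
\[
-\frac{dH_t}{dt}=\frac12\sum_{\xi,x,y}p_N(x,y)\big[\gamma_{t,\xi}(x)-\gamma_{t,\xi}(y)\big]\log\frac{\gamma_{t,\xi}(x)}{\gamma_{t,\xi}(y)}
\ge4n\sum_\xi\mc E_N\big(\sqrt{\gamma_{t,\xi}}\big),
\]
which proves \eqref{ep}.

\section{Functional analysis}\label{aB}

In this appendix the rates admit homogenization.

\subsection{The heat kernel}
Put $\bar P_tf(u)=\av{q_t(u,\cdot),f}$.

\begin{lemma}\label{ker}
Let $t>0$ and $G\in C(U)$.
\begin{itemize}
\item[(i)] $\sup_{|f|\le1}\|P^N_tf-\bar P_tf\|_N\to0$.
\item[(ii)] $n^{-1}\Tr P^N_t\to0$, and $\lim_{\eps\to0}\limsup_N\sup_{s\le\eps}\|P^N_sG-G\|_N=0$.
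\item[(iii)] If the $f_N$ are uniformly integrable, $\av{f_N}\le C$, and $F$ is bounded and continuous, then $E\big|\av{G,F(P^N_tf_N)}-\int GF(\bar P_tf_N)\,du\big|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $f\in L^\infty$ is the weak limit of a bounded sequence $f_N$, so Definition \ref{hom} applies along subsequences too. By weak compactness, it suffices in (i) to consider bounded $f_N\rightharpoonup f$. By induction, $\|R_N^jf_N-R^jf\|_N\to0$ for all $j\ge1$. The function $e^{t(1-1/s)}$ is a uniform limit on $[0,1]$ of polynomials in $s$ vanishing at $0$. Hence $\|P^N_tf_N-P_tf\|_N\to0$. Since $\bar P_tf_N\to P_tf$ uniformly, (i) follows.

If $f$ is a field of independent fair signs, then $E\av{f,P^N_tf}=n^{-1}\Tr P^N_t$, whereas $E\av{f,\bar P_tf}\le\|q_t\|_\infty/n$. Next, $\|P^N_sG-G\|_N$ increases with $s$ and converges to $\|P_sG-G\|_{L^2}$. This gives (ii).

For (iii), truncation and (i) give $E\av{|P^N_tf_N-\bar P_tf_N|}\to0$, and the functions $\bar P_tf_N$ lie in a compact subset of $C(U)$.
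\end{proof}

\subsection{The hydrodynamic equation}
From now on $g$ is as in (a) or (b).

\begin{lemma}\label{ode}
Let $r^N_0\ge0$ be uniformly integrable, with $r^N_0\rightharpoonup r_0$. Assume that $g$ is bounded or that the $r^N_0$ are uniformly bounded. The solutions of $\partial_tr^N=L_N\phi(r^N)$ are uniformly integrable and satisfy $0\le r^N_t\le\max r^N_0$. Along a subsequence, $r^N_t\rightharpoonup r_t$ for all $t\le T$, where $r$ is a weakly continuous weak solution with datum $r_0$. Moreover, for $G\in C(U)$ and bounded $h$,
\[
\int_0^T\Big|\av{G,\tilde h(r^N_t)}-\int G\,\tilde h(r_t)\,du\Big|\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Extend $\phi$ by zero to negative arguments. For convex $\beta\in C^1$,
\[
\frac d{dt}\av{\beta(r^N_t)}=\av{\beta'(r^N_t),L_N\phi(r^N_t)}\le0 .
\]
This gives the bounds and the uniform integrability. So $\phi$ is bounded and Lipschitz on the relevant range. Taking $\beta'=\phi$, we get $\int_0^T\mc E_N(\phi(r^N_t))dt\le C$.

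For $f\in C(U)$, the functions $t\mapsto\av{R_Nf,r^N_t}$ are uniformly Lipschitz, and they differ from $\av{Rf,r^N_t}$ by $o(1)$. The Arzel\`a--Ascoli theorem provides the subsequence and $r_t$.

Write $r=r^N_t$ and $\bar r=Qr(x)$. Then
\[
\sum_yQ(x,y)[\phi(r(y))-\phi(\bar r)][r(y)-\bar r]=\sum_yQ(x,y)[\phi(r(y))-\phi(r(x))][r(y)-\bar r].
\]
Average over $(t,x)$. On the right, the first factor is bounded and has mean square $O(\eps)$ by \eqref{comp}, and the second is uniformly integrable. So both sides vanish as $\eps\to0$, uniformly in $N$. The left side dominates a constant times $\sum_yQ(x,y)[\phi(r(y))-\phi(\bar r)]^2$. Therefore $\phi(r^N)-\phi(Qr^N)\to0$ in measure as $\eps\to0$, uniformly in $N$.

The same holds with $\tilde h$ in place of $\phi$, since on compact sets $\tilde h$ is a continuous function of $\phi$. Lemma \ref{ker}(iii) now gives the last claim, and also its analogue for $\phi$. Passing to the limit in the equation tested against $R_Nf$, we find that the limit is a weak solution.
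\end{proof}

\begin{lemma}\label{uniq}
Equation \eqref{pde} has at most one weak solution with a given datum $\rho_0\in L^1(U)$.
\end{lemma}

\begin{proof}
Let $S_\lambda=\lambda(\lambda-L)^{-1}$ and $L_\lambda=\lambda(S_\lambda-1)$. For $y\in L^1(U)$ define
\[
J(y)=\max_{|v|\le1}\int\big(vy+\tfrac12vL_\lambda v\big)\,du .
\]
The maximum is attained by weak-$*$ compactness. The functional $J$ is $1$-Lipschitz, and $J(0)=0$. At a maximizer, $y+L_\lambda v$ vanishes where $|v|<1$. Where $v=1$ we have $0\le-L_\lambda v\le y$, and the reverse inequalities hold where $v=-1$. Thus $-L_\lambda v=\sigma y$ with $0\le\sigma\le1$, as in the Lewy--Stampacchia inequality.

Let $\rho$ be a weak solution. Let $r$ be a bounded weak solution with continuous datum $r_0\ge0$, given by Lemma \ref{ode}. Put $z=\rho-r$ and $w=\phi(\rho)-\phi(r)$. Then $zw\ge0$ and $z,w\ge-C$. For almost all $t$, the function $y_t=S_\lambda z_0+\int_0^tL_\lambda w_s\,ds$ equals $S_\lambda z_t$.

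If $v$ is a maximizer for $y_t$, then $s\mapsto J(y_s)-\int vy_s\,du$ is minimal at $s=t$. Hence, for almost all $t$,
\[
\frac d{dt}J(y_t)=\int w_t\,L_\lambda v\,du\le\int(w_t\,S_\lambda z_t)_-\,du .
\]
The last integrand is at most $C(|w_t|+|S_\lambda z_t|)$, and $S_\lambda z\to z$ in $L^1$ as $\lambda\to\infty$. So its space-time integral tends to $\iint(wz)_-=0$.

Now bound $J(y_t)$ from below with $v=sG$, where $G\in\mc D$ and $|s|\,\|G\|_\infty\le1$. Letting $\lambda\to\infty$, for almost all $t$,
\[
s\int G(\rho_t-r_t)\,du+\frac{s^2}2\int GLG\,du\le\|\rho_0-r_0\|_{L^1}.
\]
Let $\rho'$ be another solution with datum $\rho_0$. Add the same inequality for $\rho'$ and $-s$, and let $r_0\to\rho_0$. This gives $s\int G(\rho_t-\rho'_t)\,du\le-s^2\int GLG\,du$. Letting $s\to0$ from both sides, we get $\rho=\rho'$.
\end{proof}

\end{document}
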